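\documentclass{amsart}

\usepackage{amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage{amsrefs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\fk}{\operatorname{det}_G}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
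\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Determinants, regulators, and symbols]{Fuglede--Kadison determinants,
regulators, and symbols over noncommutative group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
Let $G=\Z^d$, with basis $g_1,\dots,g_d$, and let $f\in\Z[G]$ be a Laurent
polynomial without zeros on the torus $\T^d$. Deninger \cite{den} showed that the
logarithmic Mahler measure of $f$ is a value of the Beilinson regulator on
$K_{d+1}(\Z[G][1/f])$:
\begin{equation}\label{intro:den}
m(f)=\langle r_{\mathcal D}\{f,g_1,\dots,g_d\},(2\pi i)^{-d}[\T^d]\rangle.
\end{equation}
The left hand side makes sense for any group $G$, as the logarithm of the
Fuglede--Kadison determinant $\fk f$. If $G$ is polycyclic and $f$ is invertible in
$\ell^1(G)$, it is the entropy of the algebraic action defined by $f$ \cite{ds}.
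Deninger and Trieu \cite{dt}, using work of Tamme \cite{tamme}, explained
\eqref{intro:den} in terms of Karoubi's relative Chern character. One multiplies the
class of $f$ in $K_1$ by the image of the fundamental class of $G$ under the assembly
map, and the character of the product is the determinant. They pose the problem of
carrying this passage from $K_1$ to higher $K$-theory over to noncommutative groups,
where the product is no longer available (\cite{dt}*{\S1}).

The problem is stated informally in \cite{dt}; we make it precise as follows. Let $G$
be an oriented Poincar\'e duality group of dimension $d\ge 1$. Let $\cA$ be a weighted
$\ell^1$-algebra of $G$ on which the cyclic cocycle of the fundamental class is
continuous, and let
\[
r:K_{d+1}(\cA)\otimes\Q\to\R
\]
be a regulator obtained by pairing this cocycle with Karoubi's character (Definition
\ref{defi:reg}). Our results hold for every such choice. Write $A_f$ for the ring
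obtained from a ring $A$ by universally inverting $f$. If $f\in\Z[G]$ is invertible in
$\cA$, a \emph{symbol} for $f$ is a class
\[
\xi\in K_{d+1}(\Q[G]_f)\otimes\Q\quad\text{ such that }\quad r(\xi)=\log\fk f.
\]
An analogue of \eqref{intro:den} for $G$ would provide a symbol for every $f$. We show
that symbols need not exist.

\begin{thm}\label{intro:heis}
Let $G=\langle x,y,z: z \text{ central},\ yxy^{-1}=xz\rangle$ be the Heisenberg group,
equipped with a weight of polynomial growth. Then $f=3-x-x^{-1}$ is invertible in $\cA$
and has no symbol.
\end{thm}

For this particular $f$ the defect disappears if one adjoins $\sqrt5$ to the scalars.
Our second theorem shows that enlarging the ring in such ways does not give a general
formula. It concerns the pencils $1-th$, where $h\in\Z[G]$ and $t$ is a variable. Let
$\overline{\Q(t)}$ be the algebraic closure of $\Q(t)$ in the field of convergent
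Puiseux series. For virtually polycyclic $G$, put
\begin{equation}\label{intro:ring}
R_G=\overline{\Q(t)}[G]\,S^{-1},\qquad S=1+t\,\Q[G][t].
\end{equation}
Thus we adjoin all algebraic functions and invert all pencils at once. A class $\xi$ in
the $K$-theory of $R_G$, or of $\Q(t)[G]_{1-th}$, specializes to a class $\xi_s$ in the
$K$-theory of $\cA$ for all sufficiently small $s>0$. We ask whether
\begin{equation}\label{intro:family}
r(\xi_s)=\log\fk(1-sh).
\end{equation}

\begin{thm}\label{intro:main}
Let $G$ be an oriented Poincar\'e duality group of dimension $d$.
\begin{itemize}
\item[i)] If $G$ is virtually abelian, then for every $h\in\Z[G]$ there is
$\xi\in K_{d+1}(R_G)\otimes\Q$ which satisfies \eqref{intro:family} for all small $s>0$.
\item[ii)] If $G$ is virtually polycyclic but not virtually abelian, then there is
$h\in\Z[G]$ such that for every $\xi\in K_{d+1}(R_G)\otimes\Q$, the identity
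\eqref{intro:family} fails for all small $s>0$.
\item[iii)] Suppose that $d\ge 2$ and that $g\ne 1$ generates a malnormal subgroup of
$G$. Put $h=g+g^{-1}$. Then for every $\xi\in K_{d+1}(\Q(t)[G]_{1-th})\otimes\Q$, the
identity \eqref{intro:family} fails for all small $s>0$.
\end{itemize}
\end{thm}

Parts i) and ii) determine the polycyclic groups to which \eqref{intro:den} extends in
families. Part iii) applies to the fundamental groups of closed oriented negatively
curved manifolds, since maximal cyclic subgroups of torsion-free hyperbolic groups are
malnormal. For the groups in ii) and iii) it follows that multiplication by the
fundamental class has no substitute: there are no maps
\[
\mu_R:K_1(R)\to K_{d+1}(R)\otimes\Q,
\]
natural in the ring $R$ under $\Z[G]$, such that $r\mu_\cA=\log\fk$. Indeed, for
$R=\Z[t][G]_{1-th}$ the class $\mu_R(1-th)$ would satisfy \eqref{intro:family}. Note
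that our results are about degree $d+1$ and the fundamental class, as in
\eqref{intro:den}. Note also that Theorem \ref{intro:main}, unlike Theorem
\ref{intro:heis}, only concerns classes which depend algebraically on the parameter.

Theorem \ref{intro:main} rests on a noncommutative form of the classical rigidity
argument for regulators. The derivative of $r(\xi_s)$ is computed by a Hochschild class
of degree $d$ (Lemma \ref{lem:var}). For suitable localizations of the group algebra,
Poincar\'e duality identifies Hochschild homology in that degree with the center. Hence
the derivative is given by the trace of a \emph{central} element (Proposition
\ref{prop:rigid}). On the other hand, the derivative of $\log\fk(1-sh)$ is given by the
trace of the resolvent of $h$. In case iii) the first trace is a rational function and
the second is not. In case ii) both are periods, and we tell them apart by their
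monodromy. The proof of Theorem \ref{intro:heis} is a direct computation of all values
of the regulator.

Section \ref{sec:reg} contains the definition of $r$ and the formula for its variation.
The rigidity statement is proved in Section \ref{sec:rigid}, and in Section
\ref{sec:loc} we check that it applies to the two rings of Theorem \ref{intro:main}.
Section \ref{sec:ct} supplies the result on periods. Theorem \ref{intro:main} is proved
in Section \ref{sec:fam}, and Theorem \ref{intro:heis} in Section \ref{sec:heis}.

\section{The regulator \texorpdfstring{$r:K_{d+1}(\cA)\to\R$}{r}}\label{sec:reg}

\subsection{Definition of \texorpdfstring{$r$}{r}}
Let $\cB$ be a unital complex Fr\'echet algebra. Write $HH^{\tp}$, $HC^{\tp}$,
$HN^{\tp}$ and $HP^{\tp}$ for its Hochschild, cyclic, negative cyclic and periodic
cyclic homology, formed with the completed projective tensor product. We need the
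following results of Karoubi (\cite{karast}, \cite{karmult}, \cite{ck}; see also
\cite{dt}*{\S3}). There are a natural exact sequence
\[
K^{\tp}_{n+1}(\cB)\to K_n^{\rel}(\cB)\overset{j}\to K_n(\cB)\to K_n^{\tp}(\cB)
\]
and a natural map $ch^{\rel}:K_n^{\rel}(\cB)\to HC^{\tp}_{n-1}(\cB)$. Suitably
normalized, the latter satisfies
\begin{equation}\label{eq:Bch}
B\,ch^{\rel}=D\,j:K_n^{\rel}(\cB)\to HH^{\tp}_n(\cB),
\end{equation}
where $B$ is Connes' operator and $D$ is the Dennis trace. Moreover, the composite of
$K_n(\cB)\to K_n^{\tp}(\cB)$ with the Chern character to $HP_n^{\tp}(\cB)$ factors
through $HN^{\tp}_n(\cB)$.

From now on $G$ is a Poincar\'e duality group of dimension $d\ge1$, with fundamental
class $[G]\in H_d(G,\Z)$. In particular $G$ is finitely generated and torsion-free, and
for every $G$-module $M$, cap product with $[G]$ is an isomorphism
$M^G\cong H_d(G,M)$. Let $\tau:\ell^1(G)\to\C$ be the coefficient of the identity.
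Choose an invariant alternating cocycle $c:G^{d+1}\to\R$ with $\langle c,[G]\rangle=1$.
It defines a cyclic cocycle on $\C[G]$ (\cite{cm}):
\begin{equation}\label{eq:phi}
\phi(g_0,\dots,g_d)=\tau(g_0\cdots g_d)\,c(1,g_1,g_1g_2,\dots,g_1\cdots g_d).
\end{equation}
This vanishes whenever some $g_i=1$. Thus $\phi$ is defined on normalized chains, and
$\phi b=\phi B=0$. We assume given a submultiplicative weight $w:G\to[1,\infty)$ such
that $|\phi(g_0,\dots,g_d)|$ is bounded by a constant times $w(g_0)\cdots w(g_d)$. Then
$\phi$ extends continuously to the Banach algebra
\[
\cA=\ell^1(G,w)\subset\ell^1(G).
\]
If $k$ is a field and $a\in k^*$, we write $[G]\cdot a$ for the image of $[G]\otimes a$
under the rational assembly map $H_d(G,\Q)\otimes K_1(k)\to K_{d+1}(k[G])\otimes\Q$.

\begin{defi}\label{defi:reg}
A \emph{regulator} is a homomorphism $r:K_{d+1}(\cA)\otimes\Q\to\R$ such that
\begin{itemize}
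\item[a)] for some $\lambda\in\C$, we have $rj=\re(\lambda\,\phi\, ch^{\rel})$ on
$K_{d+1}^{\rel}(\cA)$;
\item[b)] $r([G]\cdot a)=\log|a|$ for all $a\in\C^*$.
\end{itemize}
\end{defi}

We fix a regulator $r$, with constant $\lambda$.

\begin{rem}
Although the proofs do not use this, we recall why these data exist when $G$ is
virtually polycyclic or hyperbolic. In the first case the cohomology of $G$ is that of
its algebraic hull \cite{kasuya}. So $c$ can be chosen of exponential growth, and of
polynomial growth if $G$ is nilpotent. In the second case, for $d\ge2$, it can be chosen
bounded \cite{min}. This provides $w$. Condition b) determines $\lambda$. As $\R$ is
divisible, $r$ exists as soon as $\lambda\phi\,ch^{\rel}$ is purely imaginary on the
image of $K^{\tp}_{d+2}(\cA)$. For these groups the assembly map
$K_*(BG)\to K_*^{\tp}(\cA)$ is an isomorphism (\cite{laf}, \cite{my}). Rationally,
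$\phi$ only sees the summand $H_d(G,\Q)\otimes K_2^{\tp}(\C)$, and there the values lie
in $2\pi i\Q$.
\end{rem}

\subsection{Variation of \texorpdfstring{$r$}{r}}
A derivation $\partial$ of an algebra acts on normalized Hochschild chains by the Lie
derivative $L$ and by the contraction
\[
e(a_0\otimes\dots\otimes a_n)=
(-1)^{n+1}\partial(a_n)a_0\otimes a_1\otimes\dots\otimes a_{n-1}.
\]
The Cartan homotopy formula of Rinehart and Goodwillie (\cite{loday}*{\S4.1}) gives an
explicit operator $E$ of degree $1$ such that
\begin{equation}\label{eq:cartan}
eb+be=0,\qquad L=eB+Be+Eb+bE,\qquad EB+BE=0.
\end{equation}
For a continuous derivation of a Fr\'echet algebra, these operators and identities
extend to the completed complex. We apply this to $\partial=d/ds$ on $C^\infty(I,\cA)$,
where $I$ is a compact interval. A subscript $s$ denotes evaluation at $s\in I$.

\begin{lem}\label{lem:var}
Let $\xi\in K_{d+1}(C^\infty(I,\cA))$. Then $r(\xi_s)$ is a smooth function of $s$, and
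\[
\frac{d}{ds}r(\xi_s)=\re\big(\lambda\,\phi((eD\xi)_s)\big).
\]
\end{lem}
\begin{proof}
Both sides vanish if $\xi$ comes from the subalgebra of constant functions. So we may
assume that $\xi_{s_0}=0$ for some $s_0\in I$. By homotopy invariance of $K^{\tp}$, we
then have $\xi=j(\eta)$ for some $\eta$. Represent $ch^{\rel}(\eta)$ by a cycle
$(y_d,y_{d-2},\dots)$ of the normalized $(b,B)$-complex, so that $by_d=-By_{d-2}$. By
naturality, $r(\xi_s)=\re(\lambda\phi((y_d)_s))$. This is smooth, with derivative
$\re(\lambda\phi((Ly_d)_s))$. From \eqref{eq:cartan} we get
\[
Ly_d=eBy_d+B(ey_d+Ey_{d-2})+bEy_d.
\]
The last two terms are killed by $\phi$, and $By_d$ represents $D\xi$ by
\eqref{eq:Bch}.
\end{proof}

We shall compare this with the variation of the determinant. For $h\in\Z[G]$ and small
real $s$ we have $\log\fk(1-sh)=-\sum_{n\ge1}\tau(h^n)s^n/n$. Hence
\begin{equation}\label{eq:vardet}
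\frac{d}{ds}\log\fk(1-sh)=\frac{1-F_h(s)}{s},\qquad F_h(s):=\tau((1-sh)^{-1}).
\end{equation}

\section{Rigidity in the top degree}\label{sec:rigid}

Let $\cG=\varinjlim_{\epsilon\to0}C^\infty((0,\epsilon),\cA)$. Since $K$-theory commutes
with filtered colimits, a class $\xi\in K_*(\cG)$ determines a germ of classes
$\xi_s\in K_*(\cA)$ as $s\to0^+$. Recall that a ring homomorphism $A\to R$ is a
\emph{homological epimorphism} if multiplication $R\otimes_AR\to R$ is bijective and
$\Tor_i^A(R,R)=0$ for $i>0$.

Let $k$ be $\Q(t)$ or $\overline{\Q(t)}$. Substituting $s$ for $t$ gives a homomorphism
$k[G]\to\cG$. We call a homomorphism of $k$-algebras $k[G]\to R$ \emph{admissible} if
\begin{itemize}
\item it is a homological epimorphism;
\item $d/dt$ extends to a derivation $\partial$ of $R$;
\item $k[G]\to\cG$ extends to a homomorphism $R\to\cG$, $a\mapsto(a_s)$, which carries
$\partial$ to $d/ds$.
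\end{itemize}

\begin{prop}\label{prop:rigid}
Let $k[G]\to R$ be admissible and let $\xi\in K_{d+1}(R)\otimes\Q$. Then there is an
element $\zeta\in R$ which commutes with $G$ and satisfies, for all small $s>0$,
\[
\frac{d}{ds}r(\xi_s)=\re(\lambda\,\tau(\zeta_s)).
\]
\end{prop}
\begin{proof}
Consider the map
\[
\Phi(a_0\otimes\dots\otimes a_d)=\big(s\mapsto\phi((a_0)_s,\dots,(a_d)_s)\big)
\]
from Hochschild $d$-chains of the ring $R$ to germs of functions. It kills boundaries.
By Lemma \ref{lem:var} and naturality of $D$ and $e$, the derivative of $r(\xi_s)$ is
$\re(\lambda\Phi(eD\xi))$, where now $eD\xi\in HH_d(R/\Q)$. The elements of $k$ map to
scalar functions and $\phi$ is $\C$-multilinear. Therefore $\Phi$ factors through
$HH_d(R/k)$.

Put $A=k[G]$ and let $P$ be its bar resolution over $k$. The complex
$R\otimes_AP\otimes_AR$ computes $\Tor^A_*(R,R)$, so it is a free bimodule resolution of
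$R$. Its natural map to the bar resolution of $R$ is thus a homotopy equivalence. It
follows that
\[
H_*(A,R)\to HH_*(R/k)
\]
is an isomorphism, where the source is Hochschild homology with coefficients in the
bimodule $R$. In turn, $H_*(A,R)$ is the homology of $G$ with coefficients in $R$ under
conjugation. The identification is given on chains by
\[
a\otimes g_1\otimes\dots\otimes g_d\mapsto g_1\cdots g_d\,a\otimes[g_1|\dots|g_d].
\]
By \eqref{eq:phi} and continuity, for $a\in\cA$ we have
\[
\phi(a,g_1,\dots,g_d)=\tau(g_1\cdots g_d\,a)\,c(1,g_1,\dots,g_1\cdots g_d).
\]
So on $H_d(G,R)$, the map $\Phi$ applies $a\mapsto\tau(a_s)$ to the coefficients and
then evaluates $c$. By Poincar\'e duality, the image of $eD\xi$ in $H_d(G,R)$ is
$[G]\cap\zeta$ for some $\zeta\in R^G$. Since $\langle c,[G]\rangle=1$, we obtain
$\Phi(eD\xi)(s)=\tau(\zeta_s)$.
\end{proof}

\begin{rem}\label{rem:delta}
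Let $\Delta\subset G$ be the normal subgroup of elements with finite conjugacy class.
As $G$ is finitely generated, $\zeta_s$ commutes with all of $G$ for small $s$. It is
then a summable class function, so it is supported on $\Delta$.
\end{rem}

\section{Two admissible localizations of the group algebra}\label{sec:loc}

Let $R$ be obtained from $k[G]$ by universally inverting some elements of
$S=1+t\Q[G][t]$. These elements are invertible in $\cG$, so we get a homomorphism
$R\to\cG$. The universal property, applied to
$a\mapsto a+\epsilon\, da/dt\in R[\epsilon]/(\epsilon^2)$, extends $d/dt$ to $R$. The
map $R\to\cG$ respects the derivations because it does so on generators. Thus $R$ is
admissible as soon as $k[G]\to R$ is a homological epimorphism. The first case is the
usual Artin--Rees argument.

\begin{lem}\label{lem:ore}
Let $G$ be virtually polycyclic. Then $S$ is a left and right Ore set of regular
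elements of $\Q[G][t]$, and the ring $R_G$ of \eqref{intro:ring} is admissible. Each
element of $R_G$ has the form $ab^{-1}$ with $a\in\overline{\Q(t)}[G]$ and $b\in S$.
\end{lem}
\begin{proof}
The ring $A=\Q[G][t]$ is noetherian. The elements of $S$ are regular, being invertible
in $\Q[G][[t]]$. Let $a\in A$ and $b\in S$, and put $M=A/bA$. Multiplication by $t$ is a
surjective endomorphism of the noetherian module $M$, so it is bijective. Let
$M'\subset M$ be the submodule generated by the class of $a$. The chain
$M'\subset M't^{-1}\subset M't^{-2}\subset\cdots$ stabilizes, whence $M'=M't$. This
means that $a(1-tv)\in bA$ for some $v\in A$, which is the right Ore condition. The left
one is symmetric. An Ore localization is a flat epimorphism of rings. This property
survives the central base change $\Q[t]\to\overline{\Q(t)}$, and it implies that the map
is a homological epimorphism. The last assertion follows by taking common denominators.
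\end{proof}

In the second case we use universal extensions, as in the theory of perpendicular
categories \cite{gl}.

\begin{lem}\label{lem:mal}
Let $k=\Q(t)$, let $g\ne1$ generate a malnormal subgroup of $G$, and put
$f=1-t(g+g^{-1})$. Then $k[G]\to k[G]_f$ is admissible.
\end{lem}
\begin{proof}
Write $A=k[G]$, $R=A_f$ and $C=k[g,g^{-1}]$. As $1-4t^2$ is not a square in $k$, the
ring $F=C/fC$ is a field. Since $A$ is free over $C$ on either side, $f$ is regular in
$A$. Put $M=A/fA=F\otimes_CA$. For a right $A$-module $X$, the groups $\Hom_A(M,X)$ and
$\Ext_A^1(M,X)$ are the kernel and cokernel of $f$ acting on $X$. Also
$\Tor^A_*(M,R)=0$.

By malnormality, the $C$-bimodule $A$ is the direct sum of $C$ and copies of
$C\otimes_kC$. Hence the right $C$-module $M$ is the sum of $F$ and a free module, and
so $\Hom_A(M,M)=F$. Starting from $X_0=A$, construct extensions
\[
0\to X_n\to X_{n+1}\to M^{(I_n)}\to0
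\]
whose components, indexed by $I_n$, form an $F$-basis of $\Ext^1_A(M,X_n)$. The
connecting map $\Hom_A(M,M^{(I_n)})\to\Ext^1_A(M,X_n)$ is then bijective. By induction
$\Hom_A(M,X_n)=0$ for all $n$, and the maps $\Ext_A^1(M,X_n)\to\Ext_A^1(M,X_{n+1})$ are
zero. So $f$ acts bijectively on $X=\bigcup_nX_n$. Thus $X$ is an $R$-module, and
$X\otimes_AR=X$ because $A\to R$ is an epimorphism of rings.

On the other hand $X/A$ is filtered by sums of copies of $M$, so $\Tor^A_*(X/A,R)=0$.
In degree zero this gives $X\cong R$. In positive degrees it then gives
$\Tor_i^A(R,R)=0$.
\end{proof}

\section{Constant terms of rational functions}\label{sec:ct}

Write $\mu$ for the Haar probability measure of a torus. For $m\ge0$, consider the
convergent power series
\begin{equation}\label{eq:period}
J(t)=\int_{\T^m}\frac{u^\alpha}{q(t,u)}\,d\mu(u),\qquad \alpha\in\Z^m,\quad
q\in1+t\,\C[t][u_1^{\pm1},\dots,u_m^{\pm1}].
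\end{equation}
Let $\cP_m$ be their span over $\overline{\C(t)}$ inside the field of convergent Puiseux
series. Then $\cP_m\subset\cP_{m+1}$, and $\cP_m$ is stable under complex conjugation of
the coefficients. The idea of bounding the number of variables from below by the
nilpotence of the monodromy has been used for diagonals of rational functions by Harder
and Kramer-Miller \cite{hkm}. We prove the version we need.

\begin{lem}\label{lem:period}
Let $m\ge1$ and $X=\prod_{i=0}^m(u_i+u_i^{-1})$. Then the series
$F(t)=\int_{\T^{m+1}}(1-tX)^{-1}d\mu$ does not belong to $\cP_m$.
\end{lem}
\begin{proof}
The integral \eqref{eq:period} is a period of an algebraic $m$-form on the smooth
variety
\[
U_t=\{u\in(\C^*)^m:q(t,u)\ne0\}.
\]
Away from finitely many values of $t$, the groups $H^m(U_t)$ form a variation of mixed
Hodge structure of geometric origin. Its Gauss--Manin connection has regular
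singularities \cite{del}, and its monodromy at $t=\infty$ is quasi-unipotent. The
logarithm $N$ of the unipotent part is an endomorphism of type $(-1,-1)$ of the limit
mixed Hodge structure \cite{sz}. The Hodge filtration of the limit has graded pieces of
the same dimensions as that of $H^m(U_t)$. These vanish in degrees $p>m$. They also
vanish for $p=0$, because a smooth compactification $\overline U_t$ is rational and so
$H^m(\overline U_t,\mathcal O)=0$. Hence $N^m=0$.

Consequently every element of $\cP_m$ continues analytically along any path avoiding a
certain finite set, and in a sector at infinity each branch has the form
\[
\sum_{j=0}^{m-1}P_j(t)(\log t)^j
\]
with $P_j$ convergent Puiseux series in $1/t$. If such a branch is nonzero, its absolute
value at $t=iy$ is asymptotic, as $y\to+\infty$, to $Cy^a(\log y)^j$ with $C>0$,
$a\in\Q$ and $j\le m-1$.

The function $F$ is holomorphic near $0$ and in the upper half plane. As $X$ is real and
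symmetrically distributed on $\T^{m+1}$,
\[
F(iy)=\int_{\T^{m+1}}\frac{d\mu}{1+y^2X^2}.
\]
Up to bounded factors, $|u_i+u_i^{-1}|$ is the angular distance from $u_i$ to
$\{\pm i\}$. A product of $m+1$ independent uniform variables on $[0,1]$ is less than
$\epsilon$ with probability $\epsilon\sum_{j=0}^m(\log1/\epsilon)^j/j!$. Thus
$\mu(|X|<\epsilon)\asymp\epsilon(\log1/\epsilon)^m$ as $\epsilon\to0$, and
\[
F(iy)\asymp\sum_{n\ge0}4^{-n}\mu(|X|<2^n/y)\asymp y^{-1}(\log y)^m.
\]
This is incompatible with the asymptotics above.
\end{proof}

\section{Comparing regulators and determinants in families}\label{sec:fam}

\begin{proof}[Proof of Theorem \ref{intro:main} i)]
Let $N\cong\Z^d$ be a subgroup of finite index $n$, with basis $g_1,\dots,g_d$. For a
unit $u$ of the commutative algebra $C^\infty(I,\ell^1(N,w))$, put
$\xi(u)=\{u,g_1,\dots,g_d\}$. Its Dennis trace is a universal multiple of the
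antisymmetrization of $u^{-1}du\wedge g_1^{-1}dg_1\wedge\dots\wedge g_d^{-1}dg_d$. So
$eD\xi(u)$ is a universal multiple of
\[
\sum_{\sigma\in S_d}\operatorname{sgn}(\sigma)\,u'u^{-1}(g_1\cdots g_d)^{-1}
\otimes g_{\sigma(1)}\otimes\dots\otimes g_{\sigma(d)}.
\]
By Lemma \ref{lem:var} and \eqref{eq:phi} there is $\kappa\in\C$, independent of $u$,
with
\begin{equation}\label{eq:abelian}
\frac{d}{ds}r(\xi(u)_s)=\re\big(\kappa\,\tau(u_s'u_s^{-1})\big).
\end{equation}
If $u$ is scalar valued, then $\xi(u)_s=\pm n[G]\cdot u_s$ by naturality of the assembly
map. Taking $u_s=e^s$ and $u_s=e^{is}$ in Definition \ref{defi:reg} b), we find that
$\kappa=\pm n$.

Now $\Q[G]$ is a free right $\Q[N]$-module of rank $n$. Let $H$ be the matrix of left
multiplication by $h$ in a basis of coset representatives, and put
$\nu=\det(1-tH)\in S$. Since $\tau(\operatorname{tr}H^j)=n\tau(h^j)$ for all $j$, we
have
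\[
\tau(\nu_s'\nu_s^{-1})=-\tau\big(\operatorname{tr}H(1-sH)^{-1}\big)=
n\,\frac{1-F_h(s)}{s}.
\]
Let $\xi\in K_{d+1}(R_G)\otimes\Q$ be the image of the class
$(n\kappa)^{-1}\{\nu,g_1,\dots,g_d\}$, which is defined over $\Q[N][t][1/\nu]$. By
\eqref{eq:abelian} and \eqref{eq:vardet}, the two sides of \eqref{intro:family} have the
same derivative on an interval $[0,\epsilon]$. Both vanish at $s=0$.
\end{proof}

In the two remaining cases we show that the derivative of
\[
\delta(s)=r(\xi_s)-\log\fk(1-sh)
\]
is a nonzero convergent Puiseux series. This is enough: $\delta$ is then strictly
monotone on some interval $(0,\epsilon)$, so it has at most one zero there.

\begin{proof}[Proof of Theorem \ref{intro:main} ii)]
The group $\Delta$ of Remark \ref{rem:delta} is finitely generated and torsion-free, and
its conjugacy classes are finite. Hence it is free abelian, say of rank $l$. Put
$m=\max(l,1)$. We claim that $G$ contains $\Z^{m+1}$. The centralizer of $\Delta$ has
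finite index in $G$. The quotient $G/\Delta$ is infinite and virtually polycyclic, so it
has an element of infinite order. A power of a lift of this element centralizes
$\Delta$, and together they generate $\Z^{l+1}$. If $l=0$, take a nontrivial free
abelian normal subgroup of $G$. Its rank is at least $2$, since an infinite cyclic
normal subgroup would lie in $\Delta$. This proves the claim.

Let $u_0,\dots,u_m$ be a basis of such a subgroup, and put
\[
h=\prod_{i=0}^m(u_i+u_i^{-1}).
\]
Then $F_h$ is the series $F$ of Lemma \ref{lem:period}.

Let $\xi\in K_{d+1}(R_G)\otimes\Q$. By Lemma \ref{lem:ore}, Proposition
\ref{prop:rigid} applies, and the element it provides has the form $\zeta=ab^{-1}$ with
$a\in\overline{\Q(t)}[G]$ and $b\in S$. Let $\pi$ denote restriction of coefficients
from $G$ to $\Delta$. The map $\pi:\ell^1(G)\to\ell^1(\Delta)$ is left
$\ell^1(\Delta)$-linear, and $\zeta_s\in\ell^1(\Delta)$ by Remark \ref{rem:delta}.
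Applying $\pi$ to $a_s=\zeta_sb_s$ we get
\[
\pi(a)_s=\zeta_s\,\pi(b)_s.
\]
Here $\pi(a)\in\overline{\Q(t)}[\Delta]$ and $\pi(b)\in1+t\Q[\Delta][t]$. By the Fourier
transform on $\Delta$, for small $s$,
\[
\tau(\zeta_s)=\int_{\T^l}\frac{\pi(a)_s}{\pi(b)_s}\,d\mu.
\]
Thus $\tau(\zeta_s)$ lies in $\cP_l\subset\cP_m$, and so does
$\re(\lambda\tau(\zeta_s))$. By Lemma \ref{lem:period}, the series $(1-F_h(s))/s$ does
not lie in $\cP_m$. By \eqref{eq:vardet} their difference is $\delta'$, which is
therefore nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:main} iii)]
An element of $\Delta$ commutes with a nontrivial power of $g$, so by malnormality it
lies in $\langle g\rangle$. As $\Delta$ is normal and $G\ne\langle g\rangle$,
malnormality gives $\Delta=1$.

Put $R=\Q(t)[G]_{1-th}$. By Lemma \ref{lem:mal}, Proposition \ref{prop:rigid} applies to
$\xi$ and provides $\zeta\in R$. By Remark \ref{rem:delta}, $\zeta_s$ is a scalar. Hence
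$\tau(\zeta_s)=\varepsilon(\zeta_s)$, where $\varepsilon:\ell^1(G)\to\C$ is the
augmentation. The ring $R$ is generated by $\Q(t)[G]$ and $(1-th)^{-1}$, and
$\varepsilon$ is a ring homomorphism with $\varepsilon(1-sh)=1-2s$. So
$\varepsilon(\zeta_s)$ is a rational function of $s$. But $F_h(s)=(1-4s^2)^{-1/2}$ is
not rational. By \eqref{eq:vardet}, $\delta'$ is a nonzero convergent Laurent series.
\end{proof}

\section{Values of the regulator for the Heisenberg group}\label{sec:heis}

Let $G$ be the Heisenberg group, so that $d=3$, and let $w$ have polynomial growth. Put
$N=\langle x,z\rangle\cong\Z^2$. Then $G=N\rtimes_\sigma\Z$, where $\sigma(x)=xz$ and
$\sigma(z)=z$. The Fourier transform on $N$ gives a continuous homomorphism
$C^\infty(\T^2)\to\cA$.

\begin{lem}\label{lem:torus}
The regulator vanishes on the image of $K_4(C^\infty(\T^2))$.
\end{lem}
\begin{proof}
Write $\cB=C^\infty(\T^2)$. By Connes' computation of the cyclic homology of smooth
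functions (see \cite{dt}*{\S3}), we have $HN_4^{\tp}(\cB)=0$ and
$HC_3^{\tp}(\cB)=H^1(\T^2,\C)$. The Chern character on $K_4^{\tp}(\cB)$ is rationally
injective. It follows that $K_4(\cB)\to K_4^{\tp}(\cB)$ is rationally zero, so each
element of $K_4(\cB)$ has a nonzero multiple which lifts to $K_4^{\rel}(\cB)$. It
remains to see that $\phi$ vanishes on $HC_3^{\tp}(\cB)$. This group is the image of
$HC_3(\C[N]/\C)$, since $H^1(\T^2,\C)$ is spanned by algebraic forms. As
$H^3(N,\R)=0$, the restriction of $c$ to $N$ is the coboundary of an invariant
alternating cochain. So the restriction of $\phi$ to $\C[N]$ is a cyclic coboundary.
\end{proof}

Put $C=\Q[N]$. Let $\Sigma\subset C$ be the set of Laurent polynomials which have no
zero on $\T^2$ and are not divisible by any nonunit of $\Q[z,z^{-1}]$. This set is
multiplicative and $\sigma$-stable. Put
\[
C'=\Sigma^{-1}C\subset C^\infty(\T^2),\qquad R=C'\rtimes_\sigma\Z.
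\]
The inclusion $\Q[G]\subset\cA$ extends to $R$.

\begin{thm}\label{thm:heis}
The image of $r:K_4(R)\otimes\Q\to\R$ is the $\Q$-span of the logarithms of the positive
rational numbers.
\end{thm}
\begin{proof}
In this proof all $K$-groups are tensored with $\Q$. With this convention, $K_2$ of a
number field is zero, and so are $K_3(\Q)$ and $K_4(\Q)$ \cite{borel}.

We first show that each $\sigma$-invariant element of $K_3(C')$ comes from $K_3(C)$. Let
$\cT$ be the category of finitely generated $\Sigma$-torsion $C$-modules. Quillen's
localization theorem \cite{quillen} gives a $\sigma$-equivariant exact sequence
\[
K_3(C)\to K_3(C')\to K_2(\cT).
\]
The residue fields of the maximal ideals of $C$ are number fields. By d\'evissage, the
subcategory of $\cT$ of modules of finite length therefore has $K_2=0$. Localizing away
from it we get an equivariant injection
\begin{equation}\label{eq:residues}
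K_2(\cT)\hookrightarrow\bigoplus_{(p)}K_2(\Frac(C/pC)),
\end{equation}
where $p$ runs over the irreducible factors of the elements of $\Sigma$. By the choice
of $\Sigma$, the element $z$ is transcendental in $\Frac(C/pC)$. If $\sigma^n$ fixed
$pC$ for some $n\ne0$, then the elements $xz^{nj}$ $(j\in\Z)$ of this field would be
infinitely many roots of the nonzero Laurent polynomial $p(\,\cdot\,,z)$. Thus $\sigma$
permutes the summands in \eqref{eq:residues} without finite orbits. Hence
$K_2(\cT)^\sigma=0$, which proves our first assertion.

By the fundamental theorem, $K_3(C)=K_1(\Q)\cdot\{x,z\}$. On this group $\sigma$ acts
trivially, because $\{z,z\}=\{-1,z\}$ is rationally zero. The rings $C$ and $C'$ are
regular noetherian. So there is an exact sequence (\cite{grayson}, \cite{wald})
\[
K_4(C')\to K_4(R)\to K_3(C')\overset{1-\sigma}\longrightarrow K_3(C'),
\]
and a compatible one with $C$ and $\Q[G]$ in place of $C'$ and $R$. Let $\xi\in K_4(R)$.
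Its image in $K_3(C')$ is invariant, so it comes from $K_3(C)=K_3(C)^\sigma$, and hence
from $K_4(\Q[G])$. It follows that $K_4(R)$ is the sum of the images of $K_4(C')$ and
$K_4(\Q[G])$.

The regulator kills the first image by Lemma \ref{lem:torus}. For poly-$\Z$ groups and
regular coefficients the assembly map is an isomorphism \cite{wald}. Therefore
\[
K_4(\Q[G])=\bigoplus_iH_i(G,\Q)\otimes K_{4-i}(\Q)=H_3(G,\Q)\otimes K_1(\Q).
\]
This is spanned by the classes $[G]\cdot a$ with $a\in\Q^*$, and
$r([G]\cdot a)=\log|a|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:heis}]
The element $f=3-x-x^{-1}$ lies in $\Sigma$. So it is invertible in $\cA$, and
$\Q[G]_f\to\cA$ factors through $R$. The Fuglede--Kadison determinant of $f$ may be
computed in the subgroup $\langle x\rangle$, where Jensen's formula gives
$\fk f=(3+\sqrt5)/2$. No nonzero power of this number is rational. By Theorem
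\ref{thm:heis}, $\log\fk f$ is not a value of $r$ on $K_4(\Q[G]_f)\otimes\Q$.
\end{proof}

\end{document}
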